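\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[$p$-capacity vs surface-area, by one weight and one test function]{$p$-capacity vs surface-area,\\ by one weight and one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Xiao proved that a smooth convex body $\Omega\subset\R^n$ with mean curvature $H>0$ satisfies
$$
\left(\frac{n(p-1)}{p(n-1)}\right)^{p-1}\le
\frac{\capa_p(\Omega)/\capa_p(B(0,1))}{\big(\area(\partial\Omega)/\sigma_{n-1}\big)^{\frac{n-p}{n-1}}}
\le\left(\int_{\partial\Omega}H^{n-1}\frac{d\sigma}{\sigma_{n-1}}\right)^{\frac{p-1}{n-1}}
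$$
for $1<p<n$. His proof uses the convexity of the level sets of the $p$-equilibrium potential and the inverse mean curvature flow. We give a short proof that uses neither. The lower bound, in its sharp form with a volume term, comes from H\"older's inequality with one weight. The upper bound comes from one explicit test function and holds for every compact $C^2$ domain. The equality and limiting cases are included.
\end{abstract}
\maketitle

\section{Overview}\label{s1}

For $n\ge2$ and $1\le p<n$, the $p$-capacity of a compact set $\Omega\subset\R^n$ is
$$
\capa_p(\Omega)=\inf\left\{\int_{\R^n}|\nabla f|^p\,dx:\ f\in C_c^\infty(\R^n),\ f\ge1\text{ on }\Omega\right\}.
$$
Let $\sigma_{n-1}$ be the area of the unit sphere. For $1<p<n$ put
$$
m=n-1,\qquad p'=\frac p{p-1},\qquad \alpha=\frac{n-p}{p-1},\qquad\text{so that}\quad \alpha+1=\frac m{p-1}.
$$
We normalize capacity, area and volume by
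$$
C_p=\frac{\capa_p(\Omega)}{\alpha^{p-1}\sigma_{n-1}},\qquad
a=\left(\frac{\area(\partial\Omega)}{\sigma_{n-1}}\right)^{\frac1m},\qquad
v=\left(\frac{n\vol(\Omega)}{\sigma_{n-1}}\right)^{\frac1n}.
$$
When $\partial\Omega$ is $C^2$, we write $\nu$ for its outer unit normal, $\kappa_1,\dots,\kappa_m$ for its principal curvatures (positive on spheres) and $H$ for their average. We set
$$
H_+=\max\{H,0\},\qquad W=\int_{\partial\Omega}H_+^{m}\,\frac{d\sigma}{\sigma_{n-1}}.
$$

Besides Sard's theorem and the area and co-area formulas, we use the following classical facts (see \cite{Maz,Sch}).

\begin{itemize}
\item[(a)] Test functions -- the infimum defining $\capa_p(\Omega)$ is unchanged if we admit all locally Lipschitz $f$ with $f\ge1$ on $\Omega$ and $f\to0$ at infinity. To see this, mollify $((1+2\epsilon)f-\epsilon)_+$.

\item[(b)] Balls -- capacity increases with the set, and a ball of radius $r$ has $C_p=r^{n-p}$ and $a=v=r$.

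\item[(c)] Isoperimetry -- if $E$ is a smooth bounded open set or a compact convex set, then
$$
\area(\partial E)\ge I(\vol(E)),\qquad I(s)=\sigma_{n-1}\big(ns/\sigma_{n-1}\big)^{m/n}.
$$
Among convex sets of positive area, only balls give equality.

\item[(d)] Enclosure -- if $\Omega$ is compact and convex, and $E\supset\Omega$ is bounded and open with piecewise smooth boundary, then $\area(\partial E)\ge\area(\partial\Omega)$. Both sides of a flat $\Omega$ are counted in its area. This follows from Cauchy's projection formula, because a line that meets $\Omega$ meets $\partial E$ at least twice.

\item[(e)] Loomis--Whitney inequality \cite{LW} -- for a bounded open $F\subset\R^n$, $\vol(F)^{m}$ is at most the product of the measures of the projections of $F$ onto the $n$ coordinate hyperplanes. This is needed only for an equality case.
\end{itemize}

Our aim is a simpler proof of the main result of Xiao \cite{X}. Its two halves are treated in \S\ref{s2} and \S\ref{s3}.

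\begin{itemize}
\item[(f)] Surface-area to capacity (\S\ref{s2}) -- Theorem \ref{t1} is \cite[Theorem 2.1]{X}. The proofs in \cite{X} and in Li--Xiong \cite{LX} use the $p$-equilibrium potential, the convexity of its level sets \cite{Lew}, the isocapacitary inequality and an approximation argument. We apply (c) and (d) directly to the level sets of an arbitrary test function.

\item[(g)] Capacity to surface-area (\S\ref{s3}) -- Theorem \ref{t2} is the Willmore-type bound of \cite[Theorem 3.1]{X}, without the hypotheses that $\Omega$ be star-shaped and that $H>0$. The inverse mean curvature flow is replaced by the arithmetic--geometric mean inequality and the triangle inequality in $L^{m}$.
\end{itemize}

Together, the two theorems give the main result of \cite{X}. For a smooth compact convex $\Omega$ with non-empty interior,
\begin{itemize}
\item[(h)]
$$
\left(\frac{n(p-1)}{p(n-1)}\right)^{p-1}\le\frac{C_p}{a^{n-p}}\le W^{\frac{p-1}{n-1}}\qquad\text{for all }p\in(1,n),
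$$
and the endpoints $p\to1$ and $p\to n$ give
\item[(i)]
$$
\capa_1(\Omega)=\area(\partial\Omega)\qquad\text{and}\qquad W\ge1.
$$
\end{itemize}

On the way to (h), Xiao also obtains bounds involving lower powers of $H$. We do not need them, but we prove them in Remark \ref{r2} so that both of his theorems are covered entirely. For these auxiliary bounds we remove the flow only when $\Omega$ is convex.

\section{From surface-area to $p$-capacity}\label{s2}

P\'olya and Szeg\H o \cite{PS} conjectured that, among convex sets in $\R^3$, the ratio $\capa_2(\Omega)/\sqrt{\area(\partial\Omega)}$ is smallest for the flat disk, where it equals $4\sqrt{2/\pi}$. They proved the lower bound $4/\sqrt\pi$. Xiao raised it to $3\sqrt\pi/2$, which is the case $n=3$, $p=2$ of \eqref{eLow} below. His discussion of equality in \eqref{eAV} assumes equality for all $p$ at once. Rigidity for a single $p$ is due to Li and Xiong \cite{LX}.

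Step 1 below is Maz'ya's method of bounding capacity by an isoperimetric function \cite[\S2.2]{Maz}. Our observation is that, if only sets containing $\Omega$ are considered, the resulting integral gives exactly Xiao's inequality.

\begin{theorem}\label{t1}
Let $\Omega\subset\R^n$ be compact and convex with $\area(\partial\Omega)>0$, and fix $p\in(1,n)$. Then
\begin{equation}\label{eAV}
\frac{n(p-1)}{p(n-1)}\left(\frac{a^{n-p}}{C_p}\right)^{\frac1{p-1}}+\frac{n-p}{p(n-1)}\left(\frac va\right)^n\le1,
\end{equation}
with equality if and only if $\Omega$ is a ball. In particular,
\begin{equation}\label{eLow}
C_p\ge\left(\frac{n(p-1)}{p(n-1)}\right)^{p-1}a^{n-p}.
\end{equation}
The ratio of the two sides of \eqref{eLow} tends to $1$ as $p\to1$ and as $p\to n$, and $\capa_1(\Omega)=\area(\partial\Omega)$.
\end{theorem}

\begin{proof}
Dilate $\Omega$ so that $a=1$. Then $v\le1$ by (c). Write $V=\vol(\Omega)$.

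{\it Step 1: the inequality.} Let $\Lambda(s)=\max\{\sigma_{n-1},I(s)\}$. This function is positive and non-decreasing. By (c) and (d),
\begin{equation}\label{eProf}
\area(\partial E)\ge\Lambda(\vol(E))\quad\text{for every smooth bounded open }E\supset\Omega.
\end{equation}
Given $f\in C_c^\infty(\R^n)$ with $f\ge1$ on $\Omega$, put
$$
G=\{0<f<1\},\qquad \mu(t)=\vol(\{f\ge t\}),\qquad w=\frac1{\Lambda(\mu(f))}\ \text{ on }G.
$$
Almost every $t\in(0,1)$ is a regular value of $f$, and then \eqref{eProf} applies to $E=\{f>t\}$, whose volume is $\mu(t)$. The co-area formula and H\"older's inequality give
$$
1\le\int_0^1\frac{\area(\{f=t\})}{\Lambda(\mu(t))}\,dt=\int_G|\nabla f|\,w\,dx\le\|\nabla f\|_{L^p}\,\|w\|_{L^{p'}(G)}.
$$
On $G$ we have $\mu(f)\ge V$. For $s\ge V$, the set $\{x\in G:\mu(f(x))\le s\}$ has volume at most $s-V$. Indeed, it is covered by nested sets $\{f\ge t\}\setminus\Omega$, each of volume $\mu(t)-V\le s-V$. Since $\Lambda^{-p'}$ is non-increasing, the layer-cake formula yields $\int_Gw^{p'}dx\le\int_V^\infty\Lambda^{-p'}ds$. Taking the infimum over $f$, we obtain
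\begin{equation}\label{eMaz}
\capa_p(\Omega)^{-\frac1{p-1}}\le\int_V^\infty\Lambda(s)^{-p'}\,ds.
\end{equation}
With $s=\sigma_{n-1}r^n/n$, the right side equals
$$
\sigma_{n-1}^{-\frac1{p-1}}\left(\int_v^1r^m\,dr+\int_1^\infty r^{-\alpha-1}\,dr\right)
=\sigma_{n-1}^{-\frac1{p-1}}\left(\frac{1-v^n}n+\frac1\alpha\right).
$$
Hence $nC_p^{-1/(p-1)}+\alpha v^n\le n+\alpha$. Dividing by $n+\alpha=p(n-1)/(p-1)$ gives \eqref{eAV}, and dropping the volume term gives \eqref{eLow}.

{\it Step 2: equality.} Balls give equality by (b). If $\Omega$ is not a ball, then $V<\sigma_{n-1}/n$ by (c), and we show that $\Lambda$ can be increased. Choose a convex polytope $Q$ containing $\Omega$ in its interior, and a number $s_1$, such that $\vol(Q)<s_1<\sigma_{n-1}/n$. Let $N$ be the number of facets of $Q$, and put $\delta=(s_1-\vol(Q))/N$.

Let $E$ be as in \eqref{eProf}, with $\vol(E)\ge s_1$ and $\area(\partial E)=\sigma_{n-1}+\epsilon$. At least $\delta$ of the volume of $E$ lies beyond the hyperplane of some facet of $Q$. Move this hyperplane slightly towards $\Omega$ so that it is transversal to $\partial E$. Choose coordinates in which it is $\{x_n=0\}$ and $\Omega\subset\{x_n<0\}$, and put
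$$
F=E\cap\{x_n>0\},\qquad S=\partial E\cap\{x_n>0\}.
$$
Let $\nu$ be the outer normal of $E$. Cutting $F$ off $E$ replaces $S$ by a flat piece, whose area is $\int_S\nu_n\,d\sigma$ by the divergence theorem. The remaining set still contains $\Omega$, so (d) gives $\int_S(1-\nu_n)\,d\sigma\le\epsilon$.

The projection of $F$ along the $x_1$-axis lies in that of $S$. As $\nu_1^2\le2(1-\nu_n)$, its measure is at most
$$
\int_S|\nu_1|\,d\sigma\le\sqrt{2\epsilon(\sigma_{n-1}+\epsilon)}.
$$
Each of the other projections of $F$ has measure at most $\area(\partial E)$. By (e),
$$
\delta^m\le(\sigma_{n-1}+\epsilon)^m\sqrt{2\epsilon(\sigma_{n-1}+\epsilon)},
$$
so $\epsilon\ge\epsilon_0$ for some $\epsilon_0>0$ independent of $E$.

Therefore \eqref{eProf}, and with it \eqref{eMaz}, holds for the non-decreasing function $\max\{\Lambda,(\sigma_{n-1}+\epsilon_0)1_{[s_1,\infty)}\}$. This function exceeds $\Lambda$ on $[s_1,\sigma_{n-1}/n]$, so \eqref{eAV} is strict.

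{\it Step 3: the endpoints.} As $p\to1$, both $\alpha^{p-1}$ and the constant in \eqref{eLow} tend to $1$. Thus $\liminf_{p\to1}\capa_p(\Omega)\ge\area(\partial\Omega)$. The co-area formula and (d) also give $\capa_1(\Omega)\ge\area(\partial\Omega)$. For the reverse inequalities, test with $(1-\operatorname{dist}(\cdot,\Omega)/\epsilon)_+$. This bounds both $\capa_1(\Omega)$ and $\limsup_{p\to1}\capa_p(\Omega)$ by
$$
\epsilon^{-1}\vol(\{0<\operatorname{dist}(\cdot,\Omega)<\epsilon\}),
$$
which tends to $\area(\partial\Omega)$ as $\epsilon\to0$. Finally, if $\Omega\subset B(0,R)$, then $C_p\le R^{n-p}$ by (b), so both sides of \eqref{eLow} tend to $1$ as $p\to n$.
\end{proof}

\begin{remark}\label{r1}
Step 1 uses convexity only through (d). So \eqref{eAV} holds for any compact $\Omega$ if $\area(\partial\Omega)$ is replaced by the infimum of $\area(\partial E)$ over smooth bounded open $E\supset\Omega$, provided this infimum is positive. In particular, \eqref{eAV} holds as stated for smooth outer-minimizing sets.
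\end{remark}

\section{From $p$-capacity to surface-area}\label{s3}

Szeg\H o \cite{Sz} bounded the electrostatic capacity of a convex solid by its total mean curvature, using functions of the distance to the solid. Van den Berg \cite{vdB} carried this out in all dimensions by means of the Aleksandrov--Fenchel inequalities; see \cite{vdBG} for general $p$. For non-convex sets, Bray--Miao \cite{BM}, Freire--Schwartz \cite{FS}, Xiao \cite{X} and Li--Xiong \cite{LX} use inverse mean curvature flows instead.

The closest precedent for our proof is Jin--L\"u--Yin \cite{JLY}. They combine the Jacobian estimate of Heintze and Karcher \cite{HK} with the test function below, taking $\lambda=\max H$, and obtain a bound involving $\max H$. Our observation is that the $L^m$ mean of $H_+$ is the value of $\lambda$ that gives exactly Xiao's bound.

\begin{theorem}\label{t2}
Let $\Omega\subset\R^n$ be the closure of a non-empty bounded open set with $C^2$ boundary, and fix $p\in(1,n)$. Then
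\begin{equation}\label{eUp}
C_p\le a^{n-p}\,W^{\frac{p-1}{n-1}},
\end{equation}
with equality if and only if $\Omega$ is a ball. Moreover, $\capa_1(\Omega)\le\area(\partial\Omega)$ and $W\ge1$.
\end{theorem}

\begin{proof}
Put
$$
A=\area(\partial\Omega),\qquad d=\operatorname{dist}(\cdot,\Omega),\qquad
\lambda=\left(\frac1A\int_{\partial\Omega}H_+^m\,d\sigma\right)^{\frac1m}=\frac{W^{1/m}}a.
$$
Here $\lambda>0$, because $H>0$ at a point of $\Omega$ farthest from the origin.

{\it Step 1: the inequality.} For $t>0$ let
$$
Z_t=\{y\in\partial\Omega:\ d(y+t\nu(y))=t\}.
$$
Every $x\notin\Omega$ can be written as $y+t\nu(y)$ with $t=d(x)$ and $y\in Z_t$. The Jacobian of $(y,t)\mapsto y+t\nu(y)$ is $\prod_i(1+t\kappa_i)$. On $Z_t$ every factor is non-negative, since a ball of radius $t$ touches $\Omega$ from outside at $y$. The arithmetic--geometric mean inequality and the triangle inequality in $L^m(\partial\Omega)$ give
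\begin{equation}\label{eTube}
\int_{Z_t}\prod_{i=1}^m(1+t\kappa_i)\,d\sigma\le\int_{\partial\Omega}(1+tH_+)^m\,d\sigma\le A(1+\lambda t)^m.
\end{equation}
Now take
$$
f=(1+\lambda d)^{-\alpha},
$$
which is admissible by (a). Using $|\nabla d|\le1$, the area formula, \eqref{eTube} and the identity $(\alpha+1)p-m=\alpha+1$, we get
\begin{equation}\label{eEn}
\capa_p(\Omega)\le\int_{\R^n}|\nabla f|^p\,dx\le(\alpha\lambda)^pA\int_0^\infty(1+\lambda t)^{-\alpha-1}\,dt=(\alpha\lambda)^{p-1}A.
\end{equation}
That is, $C_p\le a^m\lambda^{p-1}$, which is \eqref{eUp}.

{\it Step 2: equality.} Balls give equality by (b). Conversely, suppose equality holds. Then $f$ minimizes the energy, so
$$
|\nabla f|^{p-2}\nabla f=-(\alpha\lambda)^{p-1}(1+\lambda d)^{-m}\nabla d
$$
is divergence-free outside $\Omega$. In a thin outer collar of $\partial\Omega$ the function $d$ is $C^2$, with $\Delta d=\sum_i\kappa_i/(1+t\kappa_i)$ at $y+t\nu(y)$; see \cite[\S14.6]{GT}. Hence
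$$
\sum_{i=1}^m\frac{\kappa_i}{1+t\kappa_i}=\frac{m\lambda}{1+\lambda t}\qquad\text{for small }t>0.
$$
The terms of order $0$ and $1$ in $t$ give $\sum\kappa_i=m\lambda$ and $\sum\kappa_i^2=m\lambda^2$, so every $\kappa_i$ equals $\lambda$. Thus $y-\nu(y)/\lambda$ is locally constant on $\partial\Omega$, and $\Omega$ is a disjoint union of balls of radius $1/\lambda$. If there were two balls, an open set of normal rays from one would enter the other. Then \eqref{eTube} would be strict on an interval of $t$, and \eqref{eEn} would be strict. So $\Omega$ is a single ball.

{\it Step 3: the endpoints.} Testing with $(1-d/\epsilon)_+$ and using \eqref{eTube} gives $\capa_1(\Omega)\le A(1+\lambda\epsilon)^m$; now let $\epsilon\to0$. Since $\Omega$ contains a ball of some radius $r>0$, (b) and \eqref{eUp} give $r^{n-p}\le a^{n-p}W^{(p-1)/(n-1)}$. Letting $p\to n$ yields $W\ge1$.
\end{proof}

This completes the proof of (h) and (i).

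\begin{remark}\label{r2}
Suppose $\partial\Omega$ is smooth and star-shaped (a smooth radial graph) with $H>0$. The two remaining inequalities of \cite[Theorem 3.1]{X} are both contained in
\begin{equation}\label{eq}
C_p\le a^m\lambda_q^{p-1},\qquad
\lambda_q=\left(\frac1A\int_{\partial\Omega}H^{q-1}d\sigma\right)^{\frac1{q-1}},\qquad\max\{2,p\}\le q<n,
\end{equation}
with equality only for balls.

(i) For convex $\Omega$, the test function above already proves the inequality, by the argument of \cite{Sz,vdB,vdBG}. The left side of \eqref{eTube} is then the area of the parallel body at distance $t$. Its $m$-th root is concave in $t$, by the Brunn--Minkowski theorem for quermassintegrals \cite[\S7.4]{Sch}, and so lies below its tangent $A^{1/m}(1+\lambda_2t)$ at $t=0$. Hence \eqref{eEn} holds with $\lambda=\lambda_2$, and $\lambda_2\le\lambda_q$.

(ii) For non-convex $\Omega$ we have no flow-free proof of \eqref{eq}. The following is Xiao's argument, shortened by an explicit test function. By Gerhardt \cite{Ger} and Urbas \cite{Ur}, there are smooth closed hypersurfaces $\Sigma_t$, $t\ge0$, with $\Sigma_0=\partial\Omega$ and $H>0$, which move outward with normal speed $1/H$ and foliate the exterior of $\Omega$. The standard variation formulas read
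$$
\partial_t\,d\sigma=m\,d\sigma,\qquad m\,\partial_tH=-\Delta\frac1H-\frac1H\sum_i\kappa_i^2.
$$
Put $k=q-1\ge1$. Using $\sum\kappa_i^2\ge mH^2$ and integrating by parts, we get
$$
\frac d{dt}\int_{\Sigma_t}H^k\,d\sigma\le(m-k)\int_{\Sigma_t}H^k\,d\sigma-\frac{k(k-1)}m\int_{\Sigma_t}H^{k-4}|\nabla H|^2\,d\sigma.
$$
So $\int_{\Sigma_t}H^kd\sigma\le e^{(m-k)t}A\lambda_q^k$, while $\area(\Sigma_t)=e^{mt}A$. H\"older's inequality then gives $\int_{\Sigma_t}H^{p-1}d\sigma\le e^{(n-p)t}A\lambda_q^{p-1}$.

Let $f=1$ on $\Omega$ and $f=e^{-\alpha t}$ on $\Sigma_t$. Then $|\nabla f|=\alpha e^{-\alpha t}H$ and $dx=H^{-1}d\sigma\,dt$ outside $\Omega$, so
$$
\capa_p(\Omega)\le\alpha^p\int_0^\infty e^{-\alpha pt}\int_{\Sigma_t}H^{p-1}\,d\sigma\,dt\le\alpha^{p-1}A\lambda_q^{p-1}.
$$
This is \eqref{eq}. Equality forces $\sum\kappa_i^2=mH^2$ on $\partial\Omega$. As $n\ge3$ here, the connected umbilical hypersurface $\partial\Omega$ is a sphere. Conversely, balls give equality by (b).
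\end{remark}

\end{document}
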